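\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\CFKi{CFK^{\infty}}
\def\Ups{\Upsilon}

\title[Band moves and the concordance genus]{Band moves and the concordance genus of topologically slice knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hom found topologically slice knots $K_p$ with smooth $4$-ball genus one and concordance genus at least $p$. We give a short proof of her theorem, for the same knots and with the same bound. Band moves reduce the problem to standard facts about the invariants $\Ups$ and $V_s$. No bordered Floer homology is used, and the only Floer-theoretic fact needed about the Whitehead double is its $\tau$-invariant.
\end{abstract}

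\maketitle

\section{Introduction}

Among the knots smoothly concordant to a given knot $K$, the least Seifert genus that occurs is called the \emph{concordance genus}, $g_c(K)$. It satisfies
\[ g_4(K)\le g_c(K)\le g(K), \]
and Gordon \cite{Gordon} asked whether the first inequality is always an equality. The difference $g_c-g_4$ is in fact unbounded. This was shown by Nakanishi \cite{Nakanishi} with the Alexander polynomial, for algebraically slice knots by Livingston \cite{LivGenus} with Casson--Gordon invariants, and for topologically slice knots by Hom \cite{Hom} with knot Floer homology. Hom's argument develops a genus bound from $\varepsilon$-equivalence and evaluates it through a bordered Floer computation for cables of the trefoil. The purpose of this note is to give a simpler proof of her result.

Our genus bound comes from the piecewise linear function $\Ups_K\colon[0,2]\to\mathbb{R}$ of Ozsv\'ath, Stipsicz and Szab\'o.

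\begin{Theorem}[{\cite[Corollary 1.12, Theorems 1.11 and 1.13]{OSS}}]
\label{thm:upsilon}
The map $K\mapsto\Ups_K$ is a homomorphism on the smooth concordance group. It satisfies $|\Ups_K(t)|\le t\,g_4(K)$ for $0\le t\le 1$, and every slope of $\Ups_K$ is at most $g_c(K)$.
\end{Theorem}

\noindent Write $K_{p,q}$ for the cable of $K$ that winds $p$ times longitudinally and $q$ times meridionally. To find a steep slope we need only two estimates.

\begin{Theorem}
\label{thm:cables}
Let $K$ be a knot with $g(K)=\tau(K)=1$.
\begin{enumerate}
\item For $p\ge1$ and $0\le t\le \frac{2}{p+1}$, we have $\Ups_{K_{p,1}}(t)=-pt$.
\item For $p\ge2$ and $0\le t\le \frac2p$, we have $\Ups_{K_{p,1}}(t)\ge t-2$.
\end{enumerate}
\end{Theorem}

From now on $D$ is the untwisted, positively clasped Whitehead double of the right-handed trefoil $T_{2,3}$, and a minus sign denotes the concordance inverse. Hom's theorem follows from Theorems \ref{thm:upsilon} and \ref{thm:cables} by computing one difference quotient.

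\begin{Theorem}[{\cite[Theorem 3]{Hom}}]
\label{thm:main}
For every $p\ge2$, the knot $K_p=D_{p,1}\#-D_{p-1,1}$ is topologically slice, has $g_4(K_p)=1$, and has $g_c(K_p)\ge p$.
\end{Theorem}

The estimates in Theorem \ref{thm:cables} can be extracted from the literature; our contribution is their proof. The closest earlier work is that of Kim and Park \cite{KimPark}, who computed $\Ups_{D_{p,1}}$ up to just beyond $t=\frac{2}{p+1}$. Together with Theorem \ref{thm:upsilon}, their result also implies Theorem \ref{thm:main}. They use the description of $\CFKi(D)$ in \cite{HKL}, a theorem that satellite operations of non-zero winding number preserve $\nu^+$-equivalence, and Hom's bordered computation. They remark that the last of these can be replaced by Chen's cabling inequality for $\Ups$ \cite{Chen}, which rests on an analysis of Heegaard diagrams for cables and contains part (2) as a special case.

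We use none of these results. Both estimates come from a single surface in $B^4$, built with the band moves that Van Cott \cite{VanCott} used for $\tau$ and Chen used for $\Ups$. The idea is to cable \emph{three} knots whose sum is slice. In part (1), the third knot absorbs the difference between $K$ and the trefoil, so no invariance theorem for satellites is needed. In part (2), the third knot is the unknot, and its cable absorbs extra twisting. Apart from Theorem \ref{thm:upsilon}, the inputs are the standard description of $L$-space knots and their cables, and Wu's surgery formula for $V_s$ of a cable.

\vspace{.3cm}
\noindent\textbf{Organization.} Section \ref{sec:bounding} collects the background, constructs the surface, and proves Theorem \ref{thm:cables}. Section \ref{sec:knots} deduces Theorem \ref{thm:main}.

Floer complexes have coefficients in $\F=\Z/2\Z$. Surfaces and concordances are smooth unless we say otherwise.

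\section{Bounding $\Ups$ of a cable}
\label{sec:bounding}

Let $C=\CFKi(K)$ be the knot Floer complex \cite{OSknots,Rasmussen}. We take a reduced model, so that $C$ has a filtered $\F$-basis whose elements have filtration levels $(i,j)$ with $|i-j|\le g(K)$. As usual, $C\{\cdots\}$ is the span of the basis elements in the indicated region. Connected sum corresponds to tensor product over $\F[U,U^{-1}]$. The natural maps
\[ H_0(C)\longleftarrow H_0(C\{i\le0\})\longrightarrow H_0(C\{i=0\}) \]
are isomorphisms, and each group is $\F$. Call a cycle of grading zero a \emph{generating cycle} if it is non-zero in $H_0(C)$. The invariants we use can be defined as follows (see \cite{OS4ball,NiWu,LivUpsilon}):
\begin{align*}
\tau(K)&=\min\{s \mid H_0(C\{i=0,\ j\le s\})\to H_0(C\{i=0\})\text{ is onto}\},\\
V_s(K)&=\min\{v \mid C\{i\le v,\ j\le v+s\}\text{ contains a generating cycle}\},\\
\Ups_K(t)&=-2\min\{r \mid C\{(1-\tfrac t2)i+\tfrac t2 j\le r\}\text{ contains a generating cycle}\}.
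\end{align*}
We have $\tau(-K)=-\tau(K)$. The integers $V_s(K)$ are non-negative, are non-increasing in $s$, and vanish for $s\ge g(K)$. The quadrant in the second definition lies in the half-plane of the third when $r=v+st/2$, so
\begin{equation}
\label{eq:V}
\Ups_K(t)\ge-2V_s(K)-st.
\end{equation}

We quote two further facts. The first is due to Wu, who obtains it by computing correction terms on both sides of $S^3_{pq}(K_{p,q})\cong S^3_{q/p}(K)\#L(p,q)$.

\medskip
\noindent\textbf{(W)} \cite[Lemma 5.1]{Wu}. \emph{Let $p,q>0$ be coprime and $0\le s\le pq/2$. Let $r\in\{0,\dots,q-1\}$ be congruent to $s-\frac12(p-1)(q-1)$ modulo $q$. If}
\[ V_{\lfloor r/p\rfloor}(K)=V_{\lfloor (p+q-1-r)/p\rfloor}(K)=0, \]
\emph{then $V_s(K_{p,q})=V_s(T_{p,q})$.}

\medskip
The second concerns $L$-space knots. These include the positive torus knots, and the $(p,q)$-cable of an $L$-space knot of genus $g$ is again one if $q/p\ge 2g-1$ \cite[Theorem 1.10]{HeddenCable}.

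\medskip
\noindent\textbf{(L)} \cite{OSlens}, \cite[Section 4]{BH}. \emph{Let $L$ be an $L$-space knot of genus $g$. Its Alexander polynomial, normalized as a polynomial with constant term $1$, has degree $2g$, and $\Delta_L(x)/(1-x)=\sum_{n\in S}x^n$ for a set $S\subset\Z_{\ge0}$. Put $R(m)=\#\{n\in S\mid n<m\}$. Then $V_{g-m}(L)=R(m)$ for $0\le m\le 2g$, and}
\[ \Ups_L(t)=\max_{0\le m\le 2g}\big(-2R(m)-(g-m)t\big). \]

The following consequences of (L) are well known.

\begin{lemma}
\label{lem:Lspace}
\leavevmode
\begin{enumerate}
\item Let $p\ge1$ and $L=(T_{2,3})_{p,p+1}$. Then $\Ups_L(t)=-\big(p+\binom p2\big)t$ for $0\le t\le\frac2{p+1}$.
\item Let $q>p\ge2$ be coprime and $h=\frac12(p-1)(q-1)$. Then $\Ups_{T_{p,q}}(t)=-ht$ for $0\le t\le\frac2p$, and $V_{h-p}(T_{p,q})=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose the set $S$ in (L) contains every non-negative multiple of $n$. Then $R(m)\ge m/n$, so for $t\le 2/n$ the maximum in (L) is attained at $m=0$ and equals $-gt$.

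The torus knot has genus $h$, and
\[ \frac{\Delta_{T_{p,q}}(x)}{1-x}=\frac{1+x^q+\dots+x^{(p-1)q}}{1-x^p}. \]
Thus $S$ contains the multiples of $p$, and $R(p)=1$. This proves (2).

The knot $L$ is an $L$-space knot with $\Delta_L(x)=(1-x^p+x^{2p})\Delta_{T_{p,p+1}}(x)$. Its genus is therefore $p+\binom p2$, and
\[ \frac{\Delta_L(x)}{1-x}=\big(1+x^{2p}+x^{3p}+x^{4p}+\cdots\big)\big(1+x^{p+1}+\dots+x^{(p-1)(p+1)}\big). \]
Every multiple of $p(p+1)$ is an exponent in the first factor, so $S$ contains every multiple of $p+1$. This proves (1).
\end{proof}

We now construct the surface. The two-summand version of this construction is in \cite[Section 2]{VanCott}.

\begin{lemma}
\label{lem:bands}
Suppose that $A\#B\#E$ is slice, and let $q_1,q_2,q_3$ be integers coprime to $p\ge1$. Then
\[ g_4\big(A_{p,q_1}\#B_{p,q_2}\#E_{p,q_3}\big)\le\tfrac12(p-1)\big(1+|q_1+q_2+q_3|\big). \]
\end{lemma}

\begin{proof}
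Let $\delta=\sigma_1\cdots\sigma_{p-1}$ in the $p$-strand braid group, and let $Q=q_1+q_2+q_3$. The knot $A_{p,q_1}$ is the closure of a tangle consisting of $p$ Seifert-framed parallel copies of a knotted arc, followed by $\delta^{q_1}$. The same holds for the other two cables.

Draw the three closures one above another. Where two of them face each other, $p$ nested arcs of one run opposite to $p$ nested arcs of the other. Join these in pairs, outermost first, by $p$ oriented band moves. After all $2p$ moves we have the closure of the product of the three tangles. Sliding the braids together along the parallel strands identifies this link with $(A\#B\#E)_{p,Q}$. The two outermost bands simply form the connected sum of the three cables. Hence $2(p-1)$ band moves take $A_{p,q_1}\#B_{p,q_2}\#E_{p,q_3}$ to $(A\#B\#E)_{p,Q}$.

Another $(p-1)|Q|$ oriented band moves remove the crossings of $\delta^Q$. What remains is $p$ Seifert-framed parallel copies of a slice knot, and these bound $p$ disjoint disks in $B^4$. Altogether we have built a connected oriented surface with one boundary component and Euler characteristic $p-(p-1)(2+|Q|)$. Its genus is $\frac12(p-1)(1+|Q|)$.
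\end{proof}

The next lemma is the only place where $\tau$ enters. It is a small part of what is proved in \cite[Proposition 6.1]{HKL} for $D$ and in \cite{Sato} for all genus one knots, and it has a direct proof.

\begin{lemma}
\label{lem:trefoil}
If $g(K)=\tau(K)=1$, then $V_0(T_{2,3}\#-K)=0$.
\end{lemma}

\begin{proof}
Let $C=\CFKi(-K)$. Since $\tau(-K)=-1$, the generator of $H_0(C\{i=0\})$ is represented by some $x\in C\{i=0,\ j\le-1\}$. Lift $x$ to a generating cycle $x+y$ with $y\in C\{i\le-1\}$. Since the genus is one, $y\in C\{i\le-1,\ j\le0\}$. The element $w=\partial x=\partial y$ then lies in $C\{i\le-1,\ j\le-1\}$.

The complex $\CFKi(T_{2,3})$ is generated by $a,b,c$ at $(0,1),(1,1),(1,0)$, in gradings $0,1,0$, with $\partial b=a+c$. The element
\[ \zeta=a\otimes x+c\otimes y+b\otimes w \]
is a cycle of grading zero in $\CFKi(T_{2,3})\otimes C$, supported in $\{i\le0,\ j\le0\}$. The chain map $\CFKi(T_{2,3})\to\F[U,U^{-1}]$ with $a,c\mapsto1$ and $b\mapsto0$, tensored with the identity of $C$, sends $\zeta$ to $x+y$. So $\zeta$ is a generating cycle.
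\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cables}]
We use Theorem \ref{thm:upsilon} and the identity $(-K)_{p,-q}=-(K_{p,q})$ throughout. Note that $t\le1$ in both parts.

(1) Let $0\le t\le\frac2{p+1}$. Since $g(K_{p,1})\le p$, we have $\Ups_{K_{p,1}}(t)\ge-pt$. For the opposite inequality, put $J=T_{2,3}\#-K$ and $L=(T_{2,3})_{p,p+1}$. Lemma \ref{lem:trefoil} gives $V_0(J)=V_1(J)=0$. By (W) with $q=1$ and $s=0$, we get $V_0(J_{p,1})=0$, and so $\Ups_{J_{p,1}}(t)\ge0$ by \eqref{eq:V}.

Apply Lemma \ref{lem:bands} to the knots $T_{2,3},\,-K,\,-J$ with parameters $p+1,\,-1,\,-1$. It gives
\[ g_4\big(L\#-K_{p,1}\#-J_{p,1}\big)\le\tbinom p2. \]
Therefore, by Lemma \ref{lem:Lspace}(1),
\[ \Ups_{K_{p,1}}(t)\le\Ups_L(t)-\Ups_{J_{p,1}}(t)+\tbinom p2t\le-pt. \]

(2) Let $0\le t\le\frac2p$, and put $q=2p+1$ and $h=g(T_{p,q})=p(p-1)$. Use (W) with $s=h-p\ge0$. Here $r=p+1$, and both $\lfloor(p+1)/p\rfloor$ and $\lfloor(2p-1)/p\rfloor$ equal $1$. Since $K$ has genus one, $V_1(K)=0$. Hence $V_{h-p}(K_{p,q})=V_{h-p}(T_{p,q})=1$ by Lemma \ref{lem:Lspace}(2), and \eqref{eq:V} gives
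\[ \Ups_{K_{p,q}}(t)\ge-2-(h-p)t. \]

Apply Lemma \ref{lem:bands} to $K$, $-K$ and the unknot, with parameters $1,\,-q,\,q$. It gives
\[ g_4\big(K_{p,1}\#-K_{p,q}\#T_{p,q}\big)\le p-1. \]
Therefore, by Lemma \ref{lem:Lspace}(2) again,
\begin{align*}
\Ups_{K_{p,1}}(t)&\ge\Ups_{K_{p,q}}(t)-\Ups_{T_{p,q}}(t)-(p-1)t\\
&\ge-2-(h-p)t+ht-(p-1)t=t-2.\qedhere
\end{align*}
\end{proof}

\section{The knots $K_p$}
\label{sec:knots}

The knot $D$ has genus one and trivial Alexander polynomial, and $\tau(D)=1$ \cite{LivTau,HeddenDouble}. We need nothing else about it. Since $\Delta_{D_{p,1}}(x)=\Delta_D(x^p)=1$, the knot $K_p$ also has trivial Alexander polynomial. It is therefore topologically slice by Freedman's theorem \cite[Theorem 11.7B]{FQ}.

For the upper bound on the $4$-ball genus we use the same Seifert surface as Hom \cite{Hom}.

\begin{lemma}
\label{lem:g4}
For $p\ge2$, we have $g_4(K_p)\le1$.
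\end{lemma}

\begin{proof}
Stack $p$ parallel copies of a genus one Seifert surface for $D$, and join each to the next by a half-twisted band. The result is a genus $p$ Seifert surface $\Sigma_p$ for $D_{p,1}$. Discarding the last copy and the last band leaves $\Sigma_{p-1}$, which we shrink into the interior of $\Sigma_p$. The closure of $\Sigma_p\setminus\Sigma_{p-1}$, pushed into $S^3\times[0,1]$, is a genus one cobordism between $D_{p-1,1}$ and $D_{p,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $t_0=\frac2{p+1}$ and $t_1=\frac2p$. Theorem \ref{thm:cables}(1), with $p-1$ in place of $p$, gives $\Ups_{D_{p-1,1}}(t)=-(p-1)t$ on $[0,t_1]$. On this interval, then,
\[ \Ups_{K_p}(t)=\Ups_{D_{p,1}}(t)+(p-1)t. \]
The two parts of Theorem \ref{thm:cables} now give
\[ \Ups_{K_p}(t_0)=-t_0\qquad\text{and}\qquad\Ups_{K_p}(t_1)\ge pt_1-2=0. \]
Consequently
\[ \frac{\Ups_{K_p}(t_1)-\Ups_{K_p}(t_0)}{t_1-t_0}\ge\frac{t_0}{t_1-t_0}=p. \]
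Some slope of $\Ups_{K_p}$ is thus at least $p$, and $g_c(K_p)\ge p$ by Theorem \ref{thm:upsilon}. In particular $K_p$ is not smoothly slice, so $g_4(K_p)=1$ by Lemma \ref{lem:g4}. We saw above that $K_p$ is topologically slice.
\end{proof}

\end{document}
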